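\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\D}{D_{\mathbf a}}
\newcommand{\VV}{\dot{\mathcal V}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A short proof of exponential decay estimates]{A short proof of the exponential decay estimates for Schr\"odinger-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

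\begin{abstract}
We give a short proof of the estimates of Mayboroda and Poggi for the operators $L=-(\nabla-i\mathbf a)^TA(\nabla-i\mathbf a)+V$: the $L^2$ decay of the inverse and of the resolvent, and the upper and lower bounds on the fundamental solution in terms of the Agmon distance. We replace the Fefferman-Phong-Shen maximal function by a $1$-Lipschitz radius, which removes all regularization and covering arguments. For $-\dv A\nabla+V$, the lower bound follows from one energy estimate and a weak Harnack inequality, applied to the operator and to its adjoint. The only regularity theory we quote in the proofs is the classical one for $-\dv A\nabla$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive potential makes the fundamental solution of a Schr\"odinger operator decay exponentially, at a rate which reflects the local size of the potential. For reverse H\"older potentials this rate is known up to constants. If $n\geq3$, $A$ is a real, bounded, elliptic matrix, and $V\in RH_{n/2}$, then the fundamental solution of $L_E=-\dv A\nabla+V$ satisfies
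\begin{equation}\label{twosided}
\frac{c_1e^{-\ep_1d(x,y,V)}}{|x-y|^{n-2}}\leq\Gamma_E(x,y)\leq\frac{c_2e^{-\ep_2d(x,y,V)}}{|x-y|^{n-2}},
\end{equation}
where $d$ is the Agmon distance defined below. Shen \cite{S99} proved this for $A=I$. The general case is due to Mayboroda and Poggi \cite{MP}, who also treated complex coefficients and magnetic fields. The purpose of this paper is to give a simpler proof of their results.

Let us fix the setting. Let $n\geq3$, and let $A$ be a complex measurable matrix with
\[
\re A(x)\xi\cdot\overline\xi\geq\lambda|\xi|^2,\qquad|A(x)\xi|\leq\Lambda|\xi|,\qquad x\in\rn,\ \xi\in\mathbb C^n.
\]
Given a real vector field $\mathbf a\in L^2_{loc}(\rn)$ and $0\leq V\in L^1_{loc}(\rn)$, put
\[
\D=\nabla-i\mathbf a,\qquad L=-\D^TA\D+V,\qquad\mathbf B=(b_{jk}),\quad b_{jk}=\partial_ka_j-\partial_ja_k.
\]
A function $w\in L^{n/2}_{loc}(\rn)$, positive a.e., is in $RH_{n/2}$ if $(\fint_Bw^{n/2})^{2/n}\leq C_w\fint_Bw$ for all balls $B$. Its maximal function and Agmon distance are given by
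\[
\frac1{m(x,w)}=\sup\Big\{r>0:r^{2-n}\int_{B(x,r)}w\leq1\Big\},\qquad d(x,y,w)=\inf_\gamma\int_\gamma m(\cdot,w)\,ds,
\]
where $\gamma$ ranges over the absolutely continuous paths from $x$ to $y$. We assume throughout that
\begin{equation}\label{hyp}
w:=V+|\mathbf B|\in RH_{n/2},\qquad|\nabla\mathbf B|\leq c'\,m(\cdot,w)^3,
\end{equation}
and write $m$ and $d$ for $m(\cdot,w)$ and $d(\cdot,\cdot,w)$. When $\mathbf a=0$, \eqref{hyp} just says that $V\in RH_{n/2}$. When $\mathbf a\neq0$, it is also assumed in \cite{MP} that $V\leq cm^2$, which we shall not need.

The results are as follows. For every $f\in L^2(\rn)$ with compact support,
\begin{equation}\label{l2}
\int_{\rn}m^2|L^{-1}f|^2e^{2\ep d(\cdot,\supp f)}\leq C\int_{\rn}|f|^2m^{-2},
\end{equation}
and, if $m_t$ and $d_t$ correspond to $w+t^{-2}$, $t>0$, then
\begin{equation}\label{l2res}
\int_{\rn}m_t^2|(I+t^2L)^{-1}f|^2e^{2\ep d_t(\cdot,\supp f)}\leq C\int_{\rn}|f|^2m_t^2
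\end{equation}
(Theorem \ref{thm-l2}). If $A$ is real, then $L$ has a fundamental solution $\Gamma$, and
\begin{equation}\label{upper}
|\Gamma(x,y)|\leq\frac{Ce^{-\ep d(x,y)}}{|x-y|^{n-2}}\qquad\text{for a.e. }x,y\in\rn
\end{equation}
(Corollary \ref{cor-upper}). This covers both $L_E$ and the magnetic Schr\"odinger operator $-(\nabla-i\mathbf a)^2+V$. If moreover $\mathbf a=0$, then $\Gamma$ is positive and
\begin{equation}\label{lower}
|\Gamma(x,y)|\geq\frac{ce^{-\ep'd(x,y)}}{|x-y|^{n-2}}\qquad\text{for a.e. }x,y\in\rn
\end{equation}
(Theorem \ref{thm-lower}). Since $\Gamma_E$ has a version which is continuous off the diagonal \cite{DHM}, this gives \eqref{twosided} for all $x\neq y$. For general $A$ and $\mathbf a$, \cite{MP} obtains \eqref{upper} and \eqref{lower} under additional a priori hypotheses. We recover these statements too, in Theorems \ref{thm-upper} and \ref{thm-cond}.

Let us compare the proof with the earlier ones. The upper bounds of \cite{S99,MP} combine Agmon's method \cite{Ag} with the Fefferman-Phong inequality \cite{F,S94,S96}. The argument of \cite{MP} also involves Gehring's lemma, smooth approximations of $d$, a Besicovitch covering, and a long construction of the magnetic fundamental solution through the heat semigroup and smooth potentials. The lower bound has three stages. First, $\Gamma$ is compared near the pole with the fundamental solution of $L-V$, by a resolvent identity whose tail is controlled by \eqref{upper}. Next, the Harnack inequality of \cite{CFG} is invoked. Finally, it is iterated along a chain of balls which has to avoid the pole. The extension to systems in \cite{DI} follows the same plan.

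We make three changes. First, we measure scales by the radius $\rho(x)$ at which a ball has a fixed $w^{n/2}$-mass. It is comparable to $1/m$ and is $1$-Lipschitz by its definition. Thus $\rho$ and $d$ can be put directly into test functions, and the Fefferman-Phong inequality, which we prove in full, takes two paragraphs. Second, we obtain the fundamental solution from Kato's inequality and $L^1$--$L^\infty$ duality, and we estimate it through finite-energy solutions. Third, we prove the lower bound in \eqref{twosided} for the solution of $Lu=\mathbf 1_B$, and return to $\Gamma$ by duality. For this $u$, coercivity supplies the initial lower bound. Since $u$ is a supersolution in all of $\rn$, there is no pole to analyze or to avoid, and \eqref{upper} plays no role.

Several ingredients are borrowed. The function $m$, the commutator argument for the magnetic field, the growth estimate for $d$, and the use of chains are Shen's \cite{S94,S96,S99}. Radii of unit mass are a standard tool for doubling measures in the plane \cite{C,MO}. The direct route from an uncertainty principle to an estimate such as \eqref{l2} was taken by Poggi \cite{P}, with the landscape function in place of $m^{-2}$. Averaging over the pole goes back to \cite{GW}. Weak Harnack inequalities with potentials are classical \cite{T}. We derive the one we need from the case $V=0$ by taking a geometric mean of supersolutions, a device from criticality theory \cite{Pi}.

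Section \ref{s-op} sets up the operator, and Section \ref{s-rho} treats $\rho$ and the uncertainty principle. The $L^2$ estimates are in Section \ref{s-l2}. We construct $\Gamma$ in Section \ref{s-fund}, and bound it from above and from below in Sections \ref{s-upper} and \ref{s-lower}.

Constants, including those implicit in $\lesssim$ and $\approx$, depend only on $n,\lambda,\Lambda,C_w,c'$ and on the constants in the hypotheses of the statement at hand. Suprema and infima over balls are essential ones, and $L^\infty_c$ denotes the bounded functions with compact support.

\section{The operator and its energy inequality}\label{s-op}

This section does not use \eqref{hyp}. Let $\VV$ be the completion of $C_c^\infty(\rn)$ in the norm $\|u\|=(\int|\D u|^2+V|u|^2)^{1/2}$. Since $|u|\nabla|u|=\re(\overline u\D u)$, we have the diamagnetic inequality $|\nabla|u||\leq|\D u|$. Hence $\VV\subset L^{2^*}$, where $2^*=\frac{2n}{n-2}$. The form
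\[
\fl(u,v)=\int_{\rn}A\D u\cdot\overline{\D v}+Vu\overline v
\]
is bounded and coercive on $\VV$. For $f\in L^{2n/(n+2)}$, the Lax-Milgram theorem gives a unique $u=L^{-1}f\in\VV$ with $\fl(u,v)=\int f\overline v$ for all $v\in\VV$. The adjoint $L^*$ is the operator of the same kind with matrix $A^*$.

Call a real, bounded, locally Lipschitz function $\psi$ a \emph{multiplier} if $\|u\nabla\psi\|_2\leq C_\psi\|u\|$ for all $u\in C_c^\infty$. Every real $\psi\in C_c^\infty$ is a multiplier, because $\VV\subset L^{2^*}$. Lipschitz functions with compact support belong to $\VV$, so by density multiplication by a multiplier is bounded on $\VV$.

\begin{lemma}\label{energy}
If $u\in\VV$ and $\psi$ is a multiplier, then $\|\psi u\|^2\lesssim|\fl(u,\psi^2u)|+\|u\nabla\psi\|_2^2$.
\end{lemma}

\begin{proof}
With $X=\D(\psi u)$ and $Y=u\nabla\psi$, we have
\[
\fl(u,\psi^2u)=\int A(X-Y)\cdot\overline{(X+Y)}+V|\psi u|^2.
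\]
The real part of the first term of the integrand is at least $\frac\lambda2|X|^2-C|Y|^2$.
\end{proof}

We shall quote three classical facts about $P=-\dv A\nabla$, with $A$ real but not necessarily symmetric. Its energy space, that is, $\VV$ for $\mathbf a=0$ and $V=0$, is denoted by $Y^{1,2}$. If $0\leq v\in W^{1,2}(2B)$ is a subsolution of $P$, then \cite[Theorem 8.17]{GT}
\begin{equation}\label{P1}
\sup_Bv\lesssim\Big(\fint_{2B}v^2\Big)^{1/2}.
\end{equation}
If $0\leq v\in W^{1,2}(4B)$ is a supersolution of $P$, then \cite[Theorem 8.18]{GT}
\begin{equation}\label{P2}
\fint_Bv^{\frac n{n-1}}\lesssim\inf_Bv^{\frac n{n-1}}.
\end{equation}
If $0\leq f\in L^{2n/(n+2)}$, then the maximum principle and the bound on the fundamental solution of $P$ (\cite{GW}, \cite[Theorem 3.1]{HK}) give
\begin{equation}\label{P3}
0\leq P^{-1}f(x)\lesssim\int_{\rn}|x-y|^{2-n}f(y)\,dy\qquad\text{for a.e. }x.
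\end{equation}

\section{A Lipschitz radius and the uncertainty principle}\label{s-rho}

\subsection{The radius}
Let $\Phi(x,r)=r^{2-n}\int_{B(x,r)}w$ and $d\mu=w^{n/2}dx$. The H\"older and reverse H\"older inequalities say that
\begin{equation}\label{phimu}
\Phi(x,r)\approx\mu(B(x,r))^{2/n}.
\end{equation}
They also give $\int_{B(x,R)\setminus B(x,r)}w\lesssim(1-r^n/R^n)^{1-2/n}\int_{B(x,R)}w$ for $r<R$. Taking $R/r$ close to $1$ shows that $w\,dx$ is doubling, and then so is $\mu$, by \eqref{phimu}. The annulus $B(x,2r)\setminus B(x,r)$ contains a ball $B'$ with $B(x,r)\subset5B'$, so $\mu(B(x,2r))\geq(1+c)\mu(B(x,r))$. Therefore there are $\alpha,\beta>0$ such that
\begin{equation}\label{growth}
(R/r)^\alpha\lesssim\frac{\Phi(x,R)}{\Phi(x,r)}\lesssim(R/r)^\beta,\qquad0<r\leq R.
\end{equation}

Define $\rho(x)$ by
\[
\mu\big(B(x,\rho(x))\big)=\kappa,
\]
where the constant $\kappa$ is so large that $\Phi(x,r)>1$ for $r\geq\rho(x)/2$. Such a $\kappa$ exists by \eqref{phimu} and doubling. Then $\Phi(x,\rho(x))\approx1$, and \eqref{growth} gives $c\rho\leq1/m\leq\rho/2$. Moreover,
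\[
|\rho(x)-\rho(y)|\leq|x-y|,
\]
because $B(x,\rho(x))\subset B(y,\rho(x)+|x-y|)$.

From now on, \emph{$d$ is defined with $1/\rho$ in place of $m$}. This changes $d$ by a bounded factor, and so affects only the constants in our results. For a nonempty set $E$, the function $d(\cdot,E)$ is locally Lipschitz, with $|\nabla d(\cdot,E)|\leq1/\rho$. On the ball $U_x:=B(x,\rho(x)/2)$ we have
\begin{equation}\label{slow}
\tfrac12\rho(x)\leq\rho\leq\tfrac32\rho(x),\qquad d(x,\cdot)\leq1.
\end{equation}
If $r\leq\rho(x)/4$ and $z\in B(x,r)$, then by \eqref{growth} and \eqref{slow},
\begin{equation}\label{kato}
\int_{B(x,r)}\frac{w(\zeta)\,d\zeta}{|z-\zeta|^{n-2}}\lesssim\sum_{j\geq0}\Phi(z,2^{1-j}r)\lesssim\Big(\frac r{\rho(x)}\Big)^\alpha.
\end{equation}

\begin{lemma}\label{geometry}
Let $x,y\in\rn$ and $0<\theta\leq1$.
\begin{enumerate}
\item[(a)] $|x-y|\lesssim\rho(y)(1+d(x,y))^{\beta/\alpha}$.
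\item[(b)] There are balls $B_j=B(z_j,\theta\rho(z_j))$, $0\leq j\leq N$, with $z_0=y$, $z_N=x$, $N\leq5(1+d(x,y))/\theta$, and $|B_j\cap B_{j+1}|\geq3^{-n}|B_{j+1}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $R=|x-y|\geq\rho(y)$. For $z\in B(y,R)$ we have $\rho(z)\leq2R$, so
\[
(R/\rho(y))^\alpha\lesssim\Phi(y,R)\lesssim\Phi(z,2R)\lesssim(R/\rho(z))^\beta.
\]
Every path from $y$ to $x$ has length at least $R$ inside $B(y,R)$. Hence $d(x,y)\gtrsim(R/\rho(y))^{\alpha/\beta}$.

(b) Take a path from $y$ to $x$ with $\int ds/\rho\leq1+d(x,y)$. Cut it, at points $z_j$, into $N=\lceil4(1+d(x,y))/\theta\rceil$ arcs with $\int ds/\rho\leq\theta/4$. By \eqref{slow}, an arc from $z_j$ which leaves $\frac12B_j$ has $\int ds/\rho\geq\theta/3$. So $z_{j+1}\in\frac12B_j$, and then $B_j\supset\frac13B_{j+1}$.
\end{proof}

\subsection{The Fefferman-Phong inequality}

\begin{proposition}\label{FP}
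For all $u\in\VV$, we have $\|u/\rho\|_2\lesssim\|u\|$.
\end{proposition}

\begin{proof}
We may take $u\in C_c^\infty$. Let $v=|u|$, and let $v_x$ be its mean over $U_x$. We have $\int_{U_x}w\gtrsim\rho(x)^{n-2}$ and $\|w\|_{L^{n/2}(U_x)}\lesssim1$. By the H\"older and Sobolev-Poincar\'e inequalities,
\[
\rho(x)^{n-2}v_x^2\lesssim\int_{U_x}wv^2+\int_{U_x}w|v-v_x|^2\lesssim\int_{U_x}wv^2+|\nabla v|^2.
\]
By the Poincar\'e inequality, $\rho(x)^{-2}\int_{U_x}v^2$ has the same bound. Multiply by $\rho(x)^{-n}$ and integrate in $x$. For fixed $z$, the set $\{x:z\in U_x\}$ lies between $B(z,\rho(z)/3)$ and $B(z,\rho(z))$, and $\rho\approx\rho(z)$ on it. Thus Fubini's theorem and the diamagnetic inequality give
\begin{equation}\label{scalar}
\|u/\rho\|_2^2\lesssim\|u\|^2+\int|\mathbf B||u|^2.
\end{equation}
If $\mathbf a=0$, we are done.

Otherwise, fix $b=b_{jk}$, and let $J=\im(\overline u\D u)$ and $D_j=\partial_j-ia_j$. Since $u$ is smooth, the product rule gives, in the sense of distributions,
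\[
b|u|^2=2\im(\overline{D_ku}\,D_ju)-\partial_kJ_j+\partial_jJ_k.
\]
For $0<\sigma<1$, let $\psi$ be the truncation of $\rho^2b/\sigma$ to $[-1,1]$. Then $|b|\leq\psi b+\sigma\rho^{-2}$. By \eqref{hyp} and $|\nabla\rho|\leq1$, the function $\psi$ is locally Lipschitz and $|\nabla\psi|\lesssim1/(\sigma\rho)$. Testing the identity with $\psi$, we get
\[
\int|b||u|^2\leq\sigma\|u/\rho\|_2^2+2\|\D u\|_2^2+\frac C\sigma\|u/\rho\|_2\|\D u\|_2\leq2\sigma\|u/\rho\|_2^2+C_\sigma\|u\|^2.
\]
Insert this in \eqref{scalar} and take $\sigma$ small.
\end{proof}

\section{Decay in $L^2$}\label{s-l2}

All the upper bounds come from the following form of Agmon's estimate.

\begin{proposition}\label{agmon}
There is $\ep>0$ with the following property. Let $f\in L^2$ have compact support, let $u=L^{-1}f$, let $E\subset\rn$ be nonempty, and let $\eta$ be a real Lipschitz function which is constant outside a compact set. Then
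\[
\|e^{\ep d(\cdot,E)}\eta u/\rho\|_2\lesssim\|e^{\ep d(\cdot,E)}\rho\eta f\|_2+\|e^{\ep d(\cdot,E)}u\nabla\eta\|_2.
\]
\end{proposition}

\begin{proof}
Let $g=\min\{d(\cdot,E),k\}$ and $\psi=\eta e^{\ep g}$. Since $\rho|\nabla\psi|$ is bounded, Proposition \ref{FP} shows that $\psi$ is a multiplier and that $M=\|\psi u/\rho\|_2$ is finite. By Proposition \ref{FP} and Lemma \ref{energy},
\[
M^2\lesssim\|\psi u\|^2\lesssim M\|\rho\psi f\|_2+\|e^{\ep g}u\nabla\eta\|_2^2+\ep^2M^2.
\]
For small $\ep$ the last term is absorbed. Now let $k\to\infty$.
\end{proof}

\begin{theorem}\label{thm-l2}
Assume \eqref{hyp}. There are $\ep,C>0$ such that \eqref{l2} and \eqref{l2res} hold for all compactly supported $f\in L^2(\rn)$ and all $t>0$.
\end{theorem}

\begin{proof}
For \eqref{l2}, take $\eta=1$ and $E=\supp f$. The potential $V+t^{-2}$ satisfies \eqref{hyp} with the same constants, by Minkowski's inequality and $m\leq m_t$. Apply \eqref{l2} to $(I+t^2L)^{-1}=t^{-2}(L+t^{-2})^{-1}$. Since $m_t\gtrsim1/t$, we have $t^{-4}m_t^{-2}\lesssim m_t^2$, and \eqref{l2res} follows.
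\end{proof}

\section{The fundamental solution}\label{s-fund}

Following \cite{MP}, a \emph{fundamental solution} of $L$ is an integral kernel $\Gamma$ of $L^{-1}$ on $C_c^\infty$ such that, for a.e.\ $y$, $\Gamma(\cdot,y)$ is a weak solution of $Lu=0$ in $\rn\setminus\{y\}$. We consider two conditions.
\begin{enumerate}
\item[(S)] $L^{-1}$ has an integral kernel with $|\Gamma(x,y)|\leq C|x-y|^{2-n}$ a.e.
\item[(M)] There are $c_0\in(0,1)$ and $C$ such that $\sup_{c_0B}|u|\leq C(\fint_B|u|^2)^{1/2}$ whenever $B$ is a ball, $u=L^{-1}f$, and $f\in L^\infty_c$ vanishes on $B$.
\end{enumerate}
Condition (M) is a special case of the zero-source local uniform boundedness property of \cite{MP}. Under (S), the kernel represents $L^{-1}f$ for all $f\in L^\infty_c$, by approximation.

\begin{lemma}\label{approx}
Assume {\rm(S)}. For a.e.\ $y$, the functions $u_j=L^{-1}\big(\mathbf 1_{B(y,1/j)}/|B(y,1/j)|\big)$ satisfy
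\[
|u_j(x)|\lesssim|x-y|^{2-n}\quad\text{and}\quad u_j(x)\to\Gamma(x,y)\qquad\text{for a.e. }x.
\]
Moreover, $\Gamma$ is a fundamental solution.
\end{lemma}

\begin{proof}
We have $u_j(x)=\fint_{B(y,1/j)}\Gamma(x,\cdot)$. The bound holds because $|x-\cdot|^{2-n}$ is superharmonic, and the convergence follows from the theorems of Lebesgue and Fubini. For real $\psi\in C_c^\infty(\rn\setminus\{y\})$, Lemma \ref{energy} and dominated convergence show that $\psi u_j$ is a Cauchy sequence in $\VV$. So the equation passes to the limit away from $y$.
\end{proof}

\begin{proposition}\label{real}
If $A$ is real, then {\rm(S)} and {\rm(M)} hold.
\end{proposition}

\begin{proof}
Let $f\in L^\infty_c$ and $u=L^{-1}f$. We first verify Kato's inequality \cite{K} in the form
\begin{equation}\label{katoineq}
\int A\nabla|u|\cdot\nabla\phi\leq\int|f|\phi,\qquad0\leq\phi\in C_c^\infty.
\end{equation}
For $v\in C_c^\infty$ and $\tau>0$, put $v_\tau=(|v|^2+\tau^2)^{1/2}$, $\varphi=\phi v/v_\tau$, and $\xi=\overline v\D v/v_\tau$. Then $\re\xi=\nabla v_\tau$, and
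\[
\re A\D v\cdot\overline{\D\varphi}=A\nabla v_\tau\cdot\nabla\phi+\frac\phi{v_\tau}\big(\re A\D v\cdot\overline{\D v}-A\nabla v_\tau\cdot\nabla v_\tau\big).
\]
The last term is nonnegative, since $\re A\D v\cdot\overline{\D v}\geq\re A\xi\cdot\overline\xi\geq A\re\xi\cdot\re\xi$ for real $A$. As $Vv\overline\varphi\geq0$, we get
\[
\int A\nabla v_\tau\cdot\nabla\phi\leq\re\fl(v,\varphi)\leq\int|f|\phi+C\|v-u\|\,\|\varphi\|.
\]
Let $v\to u$ in $\VV$, which keeps $\|\varphi\|$ bounded, and then let $\tau\to0$. In both limits the gradients $\nabla v_\tau$ stay bounded in $L^2$, and so converge weakly. This proves \eqref{katoineq}.

Now (M) follows from \eqref{P1}, applied to $|u|$. By density, \eqref{katoineq} holds for $0\leq\phi\in Y^{1,2}$, and the choice $\phi=(|u|-P^{-1}|f|)^+$ gives $|u|\leq P^{-1}|f|$. By \eqref{P3},
\[
\Big|\int_QL^{-1}\mathbf 1_{Q'}\Big|\lesssim\iint_{Q\times Q'}|x-y|^{2-n}\,dx\,dy
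\]
for all dyadic cubes $Q,Q'$. Thus $\mathbf 1_{Q\times Q'}\mapsto\int_QL^{-1}\mathbf 1_{Q'}$ extends to a bounded linear functional on $L^1(|x-y|^{2-n}dx\,dy)$. It is given by integration against a function $\Gamma$ with $|\Gamma(x,y)|\lesssim|x-y|^{2-n}$. This function represents $L^{-1}$ on dyadic step functions, and hence on $C_c^\infty$.
\end{proof}

\section{The upper bound}\label{s-upper}

\begin{theorem}\label{thm-upper}
Assume \eqref{hyp} and {\rm(S)}. There are $\ep,C>0$ such that, for a.e.\ $y$ and all $x\neq y$,
\begin{equation}\label{avg}
\Big(\fint_{B(x,r)}|\Gamma(\cdot,y)|^2\Big)^{1/2}\leq\frac{Ce^{-\ep d(x,y)}}{|x-y|^{n-2}},\qquad r=\min\Big\{\frac1{m(x)},\frac{|x-y|}2\Big\}.
\end{equation}
If {\rm(M)} holds as well, then so does \eqref{upper}.
\end{theorem}

\begin{proof}
When $d(x,y)\leq2$, both estimates follow from (S). Let $d(x,y)>2$, so that $U_x\cap U_y=\varnothing$ by \eqref{slow}. Take $u_j$ from Lemma \ref{approx}, with $j>4/\rho(y)$. Apply Proposition \ref{agmon} with $E=\{y\}$ and a cutoff $\eta$ which is $0$ on $\frac12U_y$, is $1$ outside $U_y$, and has $|\nabla\eta|\lesssim1/\rho(y)$. The source term vanishes, so
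\[
\rho(x)^{-2}e^{2\ep d(x,y)}\int_{U_x}|u_j|^2\lesssim\rho(y)^{-2}\int_{U_y\setminus\frac12U_y}|u_j|^2\lesssim\rho(y)^{2-n}.
\]
Using Lemma \ref{geometry}(a) for both $\rho(x)$ and $\rho(y)$, we obtain
\[
\Big(\fint_{U_x}|u_j|^2\Big)^{1/2}\lesssim\frac{e^{-\ep d(x,y)}}{(\rho(x)\rho(y))^{(n-2)/2}}\lesssim\frac{e^{-\ep d(x,y)/2}}{|x-y|^{n-2}}.
\]
Since $\rho(x)\lesssim r\leq\rho(x)/2$, Fatou's lemma gives \eqref{avg}. Under (M), the right side also bounds $|u_j|$, and hence $|\Gamma(\cdot,y)|$, a.e.\ on $c_0U_x$. This gives \eqref{upper} whenever $x$ is a Lebesgue point of $\Gamma(\cdot,y)$.
\end{proof}

\begin{remark}
In \cite[Theorem 6.7]{MP}, \eqref{avg} is written with $r=1/m(x)$. The two versions differ only when $|x-y|<2/m(x)$. In that range the version of \cite{MP} is immediate from (S) if $n=3$. If $n\geq4$, the ball has to be kept away from the pole, where $|\cdot-y|^{2-n}$ is not square integrable.
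\end{remark}

Lemma \ref{approx}, Proposition \ref{real} and Theorem \ref{thm-upper} give

\begin{corollary}\label{cor-upper}
If \eqref{hyp} holds and $A$ is real, then $L$ has a fundamental solution, and it satisfies \eqref{upper}.
\end{corollary}

\section{The lower bound}\label{s-lower}

\subsection{The generalized electric Schr\"odinger operator}
In this subsection $A$ is real, $\mathbf a=0$, and $V\in RH_{n/2}$. If $0\leq f\in L^\infty_c$, then $u=L^{-1}f$ is bounded, by (S), and nonnegative, as one sees by testing with its negative part.

\begin{lemma}\label{WH}
There is $\theta\in(0,1)$ such that $\fint_Bu\lesssim\inf_Bu$ whenever $u=L^{-1}f$ with $0\leq f\in L_c^\infty$, and $B=B(x,r)$ with $r\leq\theta\rho(x)$.
\end{lemma}

\begin{proof}
Let $p=1-1/n$, $q=1/n$, and $h=1+nP^{-1}(V\mathbf 1_{4B})$. By \eqref{P3} and \eqref{kato}, we have $1\leq h\leq1/p$ on $4B$ if $\theta$ is small. Let $v=u+\tau$ with $\tau>0$. In $4B$,
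\[
Pv\geq-Vv,\qquad Ph=nV.
\]
We claim that $G=v^ph^q$ is a supersolution of $P$ in $4B$. Let $0\leq\phi\in C_c^\infty(4B)$. Test the two relations with $p\phi G/v$ and $q\phi G/h$ respectively, which is allowed because $v$ and $h$ are bounded above and away from zero. Adding, and writing $\xi=\nabla\log(v/h)$, we get
\[
\int A\nabla G\cdot\nabla\phi-pq\int\phi\,G\,A\xi\cdot\xi\geq\int\phi\,GV\Big(\frac1h-p\Big)\geq0.
\]
This proves the claim. As $G^{n/(n-1)}\approx v$, \eqref{P2} gives $\fint_Bv\lesssim\inf_Bv$. Let $\tau\to0$.
\end{proof}

\begin{theorem}\label{thm-lower}
If $A$ is real, $\mathbf a=0$ and $V\in RH_{n/2}$, then $\Gamma$ is positive and satisfies \eqref{lower}.
\end{theorem}

\begin{proof}
Fix $x\neq y$, and take $\theta$ from Lemma \ref{WH}. If $2|x-y|\leq\theta\rho(y)$, let $N=0$ and $B_0=B(y,2|x-y|)$. Otherwise, let $B_0,\dots,B_N$ be the chain of Lemma \ref{geometry}(b). In both cases $x\in B_N$, $N\lesssim1+d(x,y)$, and $B_0=B(y,r)$ with $r\leq\min\{2|x-y|,\theta\rho(y)\}$.

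Let $u=L^{-1}\mathbf 1_{B_0}$. Take $0\leq\phi\in C_c^\infty(B_0)$ with $\phi\leq1$, $\phi=1$ on $\frac12B_0$, and $|\nabla\phi|\lesssim1/r$. Since $\Phi(y,r)\lesssim1$, we have $\|\phi\|^2\lesssim r^{n-2}$. Hence
\[
r^n\lesssim\int\phi=\fl(u,\phi)\lesssim r^{\frac n2-1}\|u\|,\qquad\text{and so}\qquad\int_{B_0}u=\fl(u,u)\gtrsim\|u\|^2\gtrsim r^{n+2}.
\]
Lemma \ref{WH} gives $\inf_{B_0}u\gtrsim r^2$, and also $\inf_{B_{j+1}}u\gtrsim\fint_{B_{j+1}}u\geq3^{-n}\inf_{B_j}u$. Therefore $u\geq c^{N+1}r^2$ on $B_N$.

Now let $0\leq g\in L^\infty_c$ vanish outside $B_N$, and let $v=(L^*)^{-1}g=\int\Gamma(z,\cdot)g(z)\,dz$. By Lemma \ref{WH} for $L^*$,
\[
\inf_{B_0}v\gtrsim\fint_{B_0}v=\frac1{|B_0|}\int gu\gtrsim c^{N+1}r^{2-n}\int g.
\]
As $g$ is arbitrary, $\Gamma\gtrsim c^{N+1}r^{2-n}\gtrsim e^{-\ep'd(x,y)}|x-y|^{2-n}$ a.e.\ on $B_N\times B_0$. This gives \eqref{lower} whenever $(x,y)$ is a Lebesgue point of $\Gamma$.
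\end{proof}

The proof of \eqref{twosided} is now complete.

\subsection{Complex coefficients and magnetic fields}
Here positivity is not available, and \cite[Section 7]{MP} assumes instead a Harnack inequality and a two-sided bound for $L_0=L-V$. The following theorem contains that result, and is not needed for \eqref{twosided}. We use the Harnack inequality only for $\Gamma(\cdot,y)$. The proof keeps the comparison with $L_0$ from \cite{S99,MP}, but localizes it, so that no tail has to be estimated.

\begin{theorem}\label{thm-cond}
Assume \eqref{hyp} and {\rm(S)}, and suppose that $L_0^{-1}$ has a kernel with $|\Gamma_0(x,y)|\approx|x-y|^{2-n}$. Suppose also that, for some $c_0,C>0$ and a.e.\ $y$,
\begin{equation}\label{harnack}
\sup_B|\Gamma(\cdot,y)|\leq C\inf_B|\Gamma(\cdot,y)|\qquad\text{if }B=B(z,r),\quad r<c_0/m(z),\quad y\notin2B.
\end{equation}
Then \eqref{lower} holds.
\end{theorem}

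\begin{proof}
Let $B=B(z,R)$ with $R=\sigma\rho(z)$ and $\sigma\leq1/4$. Take a real $\eta\in C_c^\infty(\frac34B)$ with $\eta=1$ on $\frac12B$ and $|\nabla\eta|\lesssim1/R$. For bounded $f,g$ supported in $\frac14B$, let $u=L^{-1}f$ and $v=(L_0^*)^{-1}g$. Note that $\eta v\in\VV$, because $V\in L^{n/2}_{loc}$. Test the equation of $u$ with $\eta v$, test that of $v$ with $\eta u$, and subtract:
\[
\int(L_0^{-1}f-L^{-1}f)\,\overline g=\int\eta Vu\overline v+\int\big(\overline v\,A\D u\cdot\nabla\eta-u\,A\nabla\eta\cdot\overline{\D v}\big).
\]
On $B\setminus\frac13B$, the kernel bounds give $|u|\lesssim R^{2-n}\|f\|_1$. Lemma \ref{energy} then gives $\|\D u\|_{L^2(\supp\nabla\eta)}\lesssim R^{1-n/2}\|f\|_1$. The same holds for $v$ and $g$, so the last integral is $O(R^{2-n}\|f\|_1\|g\|_1)$. For the first integral on the right, use the kernel bounds, \eqref{kato}, and
\[
|x-\zeta|^{2-n}|\zeta-y|^{2-n}\lesssim|x-y|^{2-n}\big(|x-\zeta|^{2-n}+|\zeta-y|^{2-n}\big).
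\]
Since $f$ and $g$ are arbitrary,
\[
|\Gamma_0(x,y)-\Gamma(x,y)|\lesssim\sigma^\alpha|x-y|^{2-n}+R^{2-n}\qquad\text{a.e. on }\tfrac14B\times\tfrac14B.
\]
Fix $\sigma$ small. As $z$ is arbitrary, there is $\sigma'>0$ such that, for a.e.\ $y$, the function $F=|\cdot-y|^{n-2}|\Gamma(\cdot,y)|$ satisfies $F\approx1$ a.e.\ on $B(y,\sigma'\rho(y))$.

If $\theta$ is small, then $\sup_BF\lesssim\inf_BF$ for \emph{every} ball $B=B(z,\theta\rho(z))$. Indeed, if $y\notin2B$ this follows from \eqref{harnack}, and if $y\in2B$ then $B\subset B(y,\sigma'\rho(y))$. Along the chain of Lemma \ref{geometry}(b), we therefore get $F\geq c^{N+1}$ a.e.\ on $B_N$. This gives \eqref{lower} whenever $x$ is a Lebesgue point of $F$.
\end{proof}

\begin{thebibliography}{DHM}

\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

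\bibitem[CFG]{CFG} F. Chiarenza, E. Fabes and N. Garofalo, \emph{Harnack's inequality for Schr\"odinger operators and the continuity of solutions}, Proc. Amer. Math. Soc. 98 (1986), 415--425.

\bibitem[C]{C} M. Christ, \emph{On the $\overline\partial$ equation in weighted $L^2$ norms in $\mathbb C^1$}, J. Geom. Anal. 1 (1991), 193--230.

\bibitem[DHM]{DHM} B. Davey, J. Hill and S. Mayboroda, \emph{Fundamental matrices and Green matrices for non-homogeneous elliptic systems}, Publ. Mat. 62 (2018), 537--614.

\bibitem[DI]{DI} B. Davey and J. Isralowitz, \emph{Exponential decay estimates for fundamental matrices of generalized Schr\"odinger systems}, arXiv:2207.05790.

\bibitem[F]{F} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983), 129--206.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

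\bibitem[GW]{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem[HK]{HK} S. Hofmann and S. Kim, \emph{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. 124 (2007), 139--172.

\bibitem[K]{K} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem[MO]{MO} J. Marzo and J. Ortega-Cerd\`a, \emph{Pointwise estimates for the Bergman kernel of the weighted Fock space}, J. Geom. Anal. 19 (2009), 890--910.

\bibitem[MP]{MP} S. Mayboroda and B. Poggi, \emph{Exponential decay estimates for fundamental solutions of Schr\"odinger-type operators}, Trans. Amer. Math. Soc. 372 (2019), 4313--4357.

\bibitem[Pi]{Pi} Y. Pinchover, \emph{On criticality and ground states of second order elliptic equations, II}, J. Differential Equations 87 (1990), 353--364.

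\bibitem[P]{P} B. Poggi, \emph{Applications of the landscape function for Schr\"odinger operators with singular potentials and irregular magnetic fields}, arXiv:2107.14103.

\bibitem[S1]{S94} Z. Shen, \emph{On the Neumann problem for Schr\"odinger operators in Lipschitz domains}, Indiana Univ. Math. J. 43 (1994), 143--176.

\bibitem[S2]{S96} Z. Shen, \emph{Eigenvalue asymptotics and exponential decay of eigenfunctions for Schr\"odinger operators with magnetic fields}, Trans. Amer. Math. Soc. 348 (1996), 4465--4488.

\bibitem[S3]{S99} Z. Shen, \emph{On fundamental solutions of generalized Schr\"odinger operators}, J. Funct. Anal. 167 (1999), 521--564.

\bibitem[T]{T} N. S. Trudinger, \emph{Linear elliptic operators with measurable coefficients}, Ann. Scuola Norm. Sup. Pisa 27 (1973), 265--308.

\end{thebibliography}

\end{document}
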